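\documentclass[12pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Lat}{\mathsf{L}}
\newcommand{\Eff}{\mathsf{Eff}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\ask}{\mathsf{ask}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\les}{\leq^{*}}
\newcommand{\nles}{\nleq^{*}}
\newcommand{\ca}{\mathbf{a}}
\newcommand{\cb}{\mathbf{b}}

\begin{document}

\title{Subtoposes of the effective topos and third-order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

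\begin{abstract}
Subtoposes of the effective topos correspond to nuclei on the arrow algebra of Kleene's number realizability. We show that the first-order theory of the lattice they form is computably isomorphic to true third-order arithmetic. In particular, this theory is undecidable, and the continuum hypothesis is equivalent to a first-order property of the lattice. We also show that the nondegenerate subtoposes are densely ordered. As an application, we obtain undecidability for the lattice of subtoposes of the modified realizability topos.
\end{abstract}

\maketitle

This paper determines the logical complexity of the lattice of subtoposes of the effective topos $\Eff$.

Arrow algebras \cite{vdBB} describe localic and realizability toposes in a common language, and Tarantino \cite{Tar} proved that the subtoposes of an arrow topos correspond to the nuclei on its algebra. The basic test case for such a description is $\Eff$. Its subtoposes have been studied since the work of Hyland \cite{Hyl} and Pitts \cite{Pit}, and they include a copy of the Turing degrees. That copy is not known to be definable, however, so it gives no lower bound on the first-order theory of the lattice. We prove that this theory is \emph{computably isomorphic to true third-order arithmetic}. Since a nucleus is a third-order object, no higher complexity is possible.

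The proof compares two orders on nuclei: the usual one, and the coarser one in which Turing degrees are regarded as trivial. The second turns out to be definable from the first. Countable joins exist in the coarser order, and ultrafilters provide enough prime elements to code graphs and arbitrary sets of reals. Chains of Turing degrees, which only the finer order detects, then allow us to compare different codes.

\subsection*{Related work}
We use the combinatorial description of the subtoposes of $\Eff$ due to Lee and van Oosten \cite{LvO}, in the game form given by Kihara \cite{Kih}. Filters as oracles, and the noncomputable version of the game, are studied by Kihara and M.~Ng \cite{KN26}. Kihara \cite{Kih} proved that no nucleus is minimal above the identity, and Kihara and K.~M.~Ng \cite{KN24} proved that the subtoposes arising from partial functions are densely ordered. Our density theorem covers all nondegenerate subtoposes. We know of no earlier undecidability result for the lattice itself.

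The prototype of our main theorem is Simpson's result that the theory of the Turing degrees is equivalent to second-order arithmetic \cite{Sim}. Third-order arithmetic is known to play the same role for the Medvedev and Muchnik lattices \cite{LNS,Sha} and for the Weihrauch lattice \cite{LMPSV}. In those lattices one recovers the Turing degrees from covering pairs, a route which density closes in our case. The general scheme of codes, correctness conditions and comparison maps comes from degree theory; see \cite{NSS}. Our ultrafilters are built by Kunen's method of independent families \cite{Kun}.

\subsection*{Contents}
Section~\ref{sec:prelim} recalls how nuclei are presented by oracles. In Section~\ref{sec:star} we introduce the coarser order, show that it is definable, and prove density. Section~\ref{sec:ultra} studies the nuclei generated by ultrafilters, which we use in Section~\ref{sec:coding} to code graphs and sets of reals with parameters. Section~\ref{sec:main} eliminates the parameters and proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:mod} turns to modified realizability.

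\subsection*{Notation}
We work in ZFC. We fix a computable pairing $\langle-,-\rangle$, identify finite objects with their numerical codes, and write
\[A\sqcup B=\{2a\mid a\in A\}\cup\{2b+1\mid b\in B\}.\]
\emph{True third-order arithmetic} is the theory of the three-sorted structure $(\NN,\mathcal P\NN,\mathcal{PP}\NN;+,\times,\in)$. \emph{Definable} means first-order definable, without parameters unless they are mentioned.

\section{Preliminaries on nuclei and oracles}\label{sec:prelim}

\subsection{Nuclei}
Let $\A=\operatorname{Pow}(\mathcal K_1)$ be the arrow algebra inducing $\Eff$. Its elements are the subsets of $\NN$, and its separator consists of the nonempty ones. The implication $A\to B$ is the set of indices of partial computable functions which are defined on $A$ and map it into $B$. A \emph{nucleus} on $\A$ is a monotone map $j:\mathcal P\NN\to\mathcal P\NN$ such that
\[\bigcap_A\,(A\to jA)\neq\emptyset\qquad\text{and}\qquad\bigcap_{A,B}\,\big((A\to jB)\to jA\to jB\big)\neq\emptyset .\]
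Nuclei are preordered by letting $j\vdash k$ if $\bigcap_A(jA\to kA)\neq\emptyset$.

For any arrow algebra $\mathcal B$, let $\Lat(\mathcal B)$ be the poset reflection of its preorder of nuclei. By \cite[Secs.~1 and~7]{Tar}, this is a distributive lattice, opposite to the lattice of subtoposes of the topos induced by $\mathcal B$. The top element of $\Lat(\A)$ consists of the nuclei with $j\emptyset\neq\emptyset$ and corresponds to the degenerate subtopos. We write $\D$ for $\Lat(\A)$ with this element removed.

\subsection{Oracles}
The elements of $\D$ admit a concrete description.

\begin{definition}
An \emph{oracle} is a sequence $F=(F_q)_{q\in\NN}$ of possibly empty families of nonempty subsets of $\NN$. The nonempty families $F_q$ are its \emph{fibres}.
\end{definition}

Informally, when a computation asks the query $q$, an ally secretly picks a set $B\in F_q$, and an adversary answers with some $b\in B$. The computation sees only $b$.

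\begin{example}
We write $0$ for the oracle with no fibres. A total function $X:\NN\to\NN$ is identified with the oracle whose fibre at $q$ is the principal ultrafilter at $X(q)$. Finally, $O$ is the oracle whose only fibre is $O_0=\{\NN\setminus\{n\}\mid n\in\NN\}$.
\end{example}

\begin{definition}
A \emph{strategy} is an arbitrary partial function $\sigma$ from finite sequences of numbers, called \emph{positions}, to instructions $\ask(q)$ or $\ret(a)$ with $q,a\in\NN$. We write $\sigma_b$ for the strategy $t\mapsto\sigma(bt)$. Given an oracle $G$, the relation \emph{$\sigma$ forces $A$} is inductively generated by two rules:
\begin{enumerate}[label=\roman*.]
\item if $\sigma()=\ret(a)$ and $a\in A$, then $\sigma$ forces $A$;
\item if $\sigma()=\ask(q)$ and there is $B\in G_q$ such that $\sigma_b$ forces $A$ for every $b\in B$, then $\sigma$ forces $A$.
\end{enumerate}
We write $G[\sigma]$ for the family of sets forced by $\sigma$. It is upward closed and does not contain $\emptyset$.

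A \emph{program} is a partial computable function $\rho$ such that each $\rho(q,-)$ is a strategy. It \emph{reduces} $F$ to $G$ if $F_q\subseteq G[\rho(q,-)]$ for all $q$. We write $F\leq G$ if such a program exists, and $F\equiv G$ if $F\leq G\leq F$.
\end{definition}

\begin{theorem}[{\cite{LvO,Kih}}]\label{thm:oracles}
Let $j_F(A)$ be the set of indices of partial computable strategies which force $A$ using $F$. Then $j_F$ is a nucleus, and $j_F\vdash j_G$ if and only if $F\leq G$. Every nucleus $j$ with $j\emptyset=\emptyset$ is isomorphic to some $j_F$.
\end{theorem}

In \cite{Kih}, oracles are called bilayer functions, and the ally and the adversary are Nimue and Merlin. By the theorem, $\D$ is the poset of oracles modulo $\equiv$. We call its elements \emph{degrees}, and use the same letter for a degree and for a chosen oracle representing it. On total functions, $\leq$ is Turing reducibility.

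\begin{lemma}\label{lem:preserve}
If every fibre of $G$ has one of the following properties, then every nonempty family $G[\sigma]$ has that property:
\begin{enumerate}
\item its members have a common element;
\item no two of its members are disjoint;
\item it is an ultrafilter.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case we use induction on the derivation of $A\in G[\sigma]$, the case of rule (i) being clear.

For (1), choose a common element in each fibre and use it to answer the corresponding query. The resulting run of $\sigma$ does not depend on $A$, and by induction it returns an element of $A$.

For (2), suppose that $A$ and $A'$ are forced through $B,B'\in G_q$. Choose $b\in B\cap B'$. Then $\sigma_b$ forces both sets, so they meet.

For (3), suppose that $A$ is forced through $B\in G_q$. By induction, $G[\sigma_b]$ is an ultrafilter for each $b\in B$. Then
\[G[\sigma]=\big\{C\ \big|\ \{b\in B\mid C\in G[\sigma_b]\}\in G_q\big\}\]
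is a limit of ultrafilters along an ultrafilter, and so is an ultrafilter.
\end{proof}

\subsection{Joins and meets}
For a family of oracles $F^n$ indexed by a subset of $\NN$, and for oracles $F$ and $G$, put
\[\Big(\bigoplus_nF^n\Big)_{\langle n,q\rangle}=F^n_q,\qquad (F\wedge G)_{\langle q,r\rangle}=\{A\sqcup B\mid A\in F_q,\ B\in G_r\},\]
with no other fibres. A sum of two oracles is clearly their join in $\D$, and is written $F\vee G$. The degree of an infinite sum depends on the representatives, which we always fix in advance.

\begin{lemma}\label{lem:meets}
The oracle $F\wedge G$ is the meet of $F$ and $G$ in $\D$. Moreover:
\begin{enumerate}
\item $F\wedge\bigoplus_nG^n\equiv\bigoplus_n(F\wedge G^n)$;
\item $\bigoplus_m(F^m\wedge G^m)\leq G^n\vee\bigoplus_{m\neq n}F^m$ for every $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Asking $q$ and doubling the answer reduces $F\wedge G$ to $F$, and similarly $F\wedge G\leq G$. Given strategies $\sigma$ and $\tau$, define $\sigma\|\tau$ as follows. Evaluate $\sigma()$ and $\tau()$. If one of them is a return instruction, carry it out. If they are $\ask(q)$ and $\ask(r)$, ask $\langle q,r\rangle$; then continue as $\sigma_a\|\tau$ on the answer $2a$, and as $\sigma\|\tau_b$ on the answer $2b+1$. A double induction on derivations gives
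\[F[\sigma]\cap G[\tau]\subseteq(F\wedge G)[\sigma\|\tau].\]
The construction is effective, so every lower bound of $F$ and $G$ reduces to $F\wedge G$.

The oracles in (1) differ by a computable renaming of queries. For (2), use $G^n$ on the $n$-th summand and $F^m$ on each other summand.
\end{proof}

\section{Reducibility up to a Turing degree}\label{sec:star}
In this section we drop the computability requirement on strategies, and show that the resulting order can be recovered from $\D$.

\subsection{The coarser order}
The special role of $O$ in the next lemma was observed by Lee and van Oosten \cite{LvO}.

\begin{lemma}\label{lem:O}
For an oracle $H$, the following are equivalent:
\begin{enumerate}
\item in every fibre of $H$, the members have a common element;
\item $H\leq X$ for some total function $X$;
\item $O\nleq H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given (1), let $X$ choose a common element in each fibre; then $H\leq X$. By Lemma~\ref{lem:preserve}(1), $O$ reduces to no total function, so (2) implies (3). If (1) fails at $q$, the strategy which asks $q$ and returns the answer forces every set $\NN\setminus\{n\}$, so (3) fails.
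\end{proof}

\begin{definition}
We write $F\les G$ if $F\leq G\vee X$ for some total function $X$.
\end{definition}

This is a preorder on $\D$, because the join of two total functions is equivalent to a total function.

\begin{lemma}\label{lem:star}
We have $F\les G$ if and only if every fibre of $F$ is contained in $G[\sigma]$ for some strategy $\sigma$. In particular, $\bigoplus_nF^n\les G$ if and only if $F^n\les G$ for all $n$.
\end{lemma}
\begin{proof}
Given a reduction of $F$ to $G\vee X$, answer each query $r$ to $X$ by $X(r)$. This produces strategies which use only $G$ and still force the required sets. Conversely, choose a strategy for each fibre of $F$, extend these strategies to total ones, and code them all into a single total function $X$. A program can then follow them by consulting $X$.
\end{proof}

The next lemma uses the counting argument behind Phoa's theorem \cite{Pho} that only the greatest element of $\D$ bounds all Turing degrees.

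\begin{lemma}\label{lem:escape}
Let $H=\bigoplus_nH^n$, where no $H^n$ is greatest for $\les$. For every $G\les H$ there is a total function $X$ with $G\leq H\vee X$ and $X\nleq H\vee G$.
\end{lemma}
\begin{proof}
Suppose that $H^n_q$ contains disjoint sets $B_0$ and $B_1$. Consider the strategy which asks $q$ until it receives an answer outside $B_0$, and then returns the number of earlier answers. It forces every singleton, so $H^n$ is greatest for $\les$ by Lemma~\ref{lem:star}. Hence no fibre of $H$ has two disjoint members.

Choose a total $Y$ with $G\leq H\vee Y$. By Lemma~\ref{lem:preserve}(2), each program reduces at most one total function to $H\vee Y$. There is therefore a total $Y'\nleq H\vee Y$, and we take $X\equiv Y\vee Y'$.
\end{proof}

\subsection{Definability}
Recall that $u$ is \emph{join-prime} if $u\leq x\vee y$ implies $u\leq x$ or $u\leq y$.

\begin{proposition}\label{prop:definable}
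The degree $O$ is the least nonzero join-prime element of $\D$. Consequently, $\les$ is definable in $\D$.
\end{proposition}
\begin{proof}
Every fibre of $F\vee G$ is a fibre of $F$ or of $G$, so $O$ is nonzero and join-prime by Lemma~\ref{lem:O}.

Let $H$ be nonzero. We claim that $\{Y\in2^\NN\mid H\leq Y\}$ is meagre. Otherwise, a single program $\rho$ reduces $H$ to $Y$ for a set of $Y$ which is dense among the extensions of some finite string $\tau$. Given $q$ with $H_q\neq\emptyset$, search for a finite $\tau'\supseteq\tau$ such that $\rho(q,-)$ returns a value when its queries are answered from $\tau'$. The search terminates. The value lies in every member of $H_q$, since $\rho$ works for some $Y$ extending $\tau'$. Thus $H\leq0$, a contradiction.

Suppose also that $O\nleq H$. Then $H\leq X$ for some $X\in2^\NN$. By the claim, there is $Y\in2^\NN$ such that $H$ reduces neither to $Y$ nor to $Y'=X+Y\bmod2$. As $H\leq Y\vee Y'$, the degree $H$ is not join-prime.

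Finally, Lemma~\ref{lem:O} shows that $x\les y$ if and only if there is $z$ with $O\nleq z$ and $x\leq y\vee z$.
\end{proof}

\subsection{Density}
The following result is not used later, but it explains why our coding cannot rely on covering pairs. The case $K=0$ is due to Kihara \cite{Kih}.

\begin{theorem}
Whenever $K<F$ in $\D$, there is a degree strictly between $K$ and $F$.
\end{theorem}
\begin{proof}
Enumerate the programs as $\rho_e$. Since $F\nleq K$, for each $e$ there are $q_e$ and $A_e\in F_{q_e}$ with $A_e\notin K[\rho_e(\langle e,q_e\rangle,-)]$. Let $H$ have fibre $\{A_e\}$ at $\langle e,q_e\rangle$ for each $e$, and no other fibres. Then $H\leq F$ and $H\nleq K$.

For $Y\in2^\NN$, let $H^Y$ have the family $H_q$ at the query $Y{\restriction}q$ for each $q$, and no other fibres. Clearly $H^Y\leq H$. It suffices to find $Y$ with $H^Y\nleq K$ and $H\nleq K\vee H^Y$, for then $K<K\vee H^Y<F$.

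The first condition holds for comeagre many $Y$. Indeed, suppose that one program reduces $H^Y$ to $K$ for a set of $Y$ dense among the extensions of $\tau$. For $q\geq|\tau|$, we can then solve $H_q$ by running it on $\tau$ padded with zeros to length $q$. A finite table handles the smaller $q$, giving $H\leq K$, a contradiction.

The second condition fails for only countably many $Y$. Otherwise, one program $\rho$ reduces $H$ to both $K\vee H^Y$ and $K\vee H^{Y'}$, where $Y(n)=0$ and $Y'(n)=1$ for some $n$. Let $\sigma^q$ simulate $\rho(q,-)$, passing on its queries to $K$, with the following changes:
\begin{itemize}[label={--}]
\item a query $\tau$ to the second summand with $|\tau|\leq n$ is answered from a finite table of correct answers;
\item at such a query with $|\tau|>n$, the strategy returns $2\tau(n)+1$;
\item if the simulation returns $a$, the strategy returns $2a$.
\end{itemize}
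If $H_q=\{A\}$, the derivations for $Y$ and $Y'$ show that $K[\sigma^q]$ contains $A\sqcup\{0\}$ and $A\sqcup\{1\}$, respectively. Now run $\sigma^q$ repeatedly. On output $1$, start again; on output $2a$, return $a$; on output $3$, return the number of earlier runs. This strategy forces $A$: fixing $a_0\in A$, force $A\sqcup\{0\}$ in the first $a_0$ runs and $A\sqcup\{1\}$ in the next. It is computable uniformly in $q$, so again $H\leq K$, a contradiction.
\end{proof}

\section{Ultrafilters as nuclei}\label{sec:ultra}

\subsection{Tame degrees}
The primeness condition that we need involves both orders.

\begin{definition}
A degree $p$ is \emph{tame} if, for all $x,z\in\D$,
\[x\wedge z\leq p\quad\Longrightarrow\quad x\les p\ \text{ or }\ z\leq p .\]
\end{definition}

By Proposition~\ref{prop:definable}, tameness is definable in $\D$.

\begin{lemma}\label{lem:tame}
If every fibre of $P$ is an ultrafilter, then $P$ is tame. So is $P\vee X$, for every total function $X$.
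\end{lemma}
\begin{proof}
Let $\rho$ reduce $F\wedge G$ to $P$, and suppose that $F\nles P$. By Lemma~\ref{lem:star}, some fibre $F_q$ is contained in no $P[\sigma]$. For each $r$, put $\sigma^r=\rho(\langle q,r\rangle,-)$, and obtain $\tau^r$ from $\sigma^r$ by replacing each returned value $v$ with $\lfloor v/2\rfloor$.

If $G_r\neq\emptyset$, then by Lemma~\ref{lem:preserve}(3) the family $P[\sigma^r]$ is an ultrafilter. It contains $A\sqcup B$ for all $A\in F_q$ and $B\in G_r$. If it contained the set of even numbers, we would have $F_q\subseteq P[\tau^r]$. It therefore contains the set of odd numbers, which gives $G_r\subseteq P[\tau^r]$. Since $\tau^r$ is computable uniformly in $r$, we conclude that $G\leq P$.

The last assertion follows because the fibres of $X$ are ultrafilters too.
\end{proof}

\subsection{Independent ultrafilters}
Given ultrafilters $(\mathcal U_i)_{i\in\NN}$ on $\NN$ and a set $Z\subseteq\NN$, let $U(Z)$ be the oracle with fibre $\mathcal U_i$ at each $i\in Z$, and no other fibres. For $Z\neq\emptyset$, let $V(Z)$ be the oracle with a single fibre, at $0$, consisting of all sets
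\[\{\langle i,b\rangle\mid i\in Z,\ b\in B_i\},\qquad\text{where }B_i\in\mathcal U_i\text{ for all }i\in Z.\]
Thus the index $i$ is chosen by the computation in $U(Z)$, and by the adversary in $V(Z)$.

\begin{proposition}\label{prop:independent}
There are nonprincipal ultrafilters $(\mathcal U_i)_{i\in\NN}$ such that
\[V(Z)\nles U(\NN\setminus Z)\qquad\text{for every nonempty }Z\subseteq\NN .\]
\end{proposition}
\begin{proof}
Call $\mathcal I\subseteq\mathcal P\NN$ \emph{independent over} a filter $\mathcal F$ if every member of $\mathcal F$ meets every \emph{combination} $E_1\cap\dots\cap E_n$, where $n\geq0$ and the $E_k$ are obtained from distinct members of $\mathcal I$ by optionally taking complements. There is a family $\mathcal I$ of size $\mathfrak c=2^{\aleph_0}$ which is independent over the cofinite filter.

Starting from the cofinite filter, we enlarge filters $\mathcal F_i$ and shrink $\mathcal I$, keeping $\mathcal I$ independent over every $\mathcal F_i$. At limits we take unions of the filters and intersections of the families, which preserves independence.

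As in \cite{Kun}, we can \emph{decide} any set $C$ in $\mathcal F_i$, that is, put $C$ or its complement into $\mathcal F_i$, by discarding only finitely many members of $\mathcal I$. If adding $C$ preserves independence, we add it. Otherwise, $E\cap D\cap C=\emptyset$ for some combination $E$ and some $D\in\mathcal F_i$. We then add $E$ and discard the members of $\mathcal I$ occurring in it.

There are $\mathfrak c$ pairs $(Z,\sigma)$ of a nonempty set and a strategy, and we treat one at each stage $\alpha<\mathfrak c$. Each stage discards countably many members of $\mathcal I$, so $\mathcal I$ is never exhausted before a stage begins. To treat $(Z,\sigma)$, remove a member $B$ from $\mathcal I$, and put
\[A=\{\langle i,b\rangle\mid i\in Z,\ b\in B\}.\]

First we settle whether $\sigma$ will force $A$, enlarging only the filters $\mathcal F_i$ with $i\notin Z$. We define an increasing sequence of sets $R_\xi$ of positions, writing $R_{<\xi}$ for the union of the earlier ones. At step $\xi$, for every position $t$ with $\sigma(t)=\ask(i)$ and $i\notin Z$, decide in $\mathcal F_i$ the set
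\[C_t=\{b\mid tb\in R_{<\xi}\}.\]
Obtain $R_\xi$ from $R_{<\xi}$ by adding those $t$ for which $C_t\in\mathcal F_i$, together with all positions at which $\sigma$ returns an element of $A$. As there are only countably many positions, we reach $R_\xi=R_{<\xi}$ at a countable ordinal, after countably many decisions. For any ultrafilters extending the present filters, these sets are the stages of the inductive definition of forcing $A$ using $U(\NN\setminus Z)$. Hence $\sigma$ will force $A$ exactly if the empty position belongs to $R_\xi$.

If it does not, add $B$ to $\mathcal F_i$ for every $i\in Z$. Then $A$ will be a member of the fibre of $V(Z)$ which $\sigma$ does not force. If it does, add $\NN\setminus B$ to these filters instead. The fibre of $V(Z)$ will then contain a set disjoint from $A$, which $\sigma$ does not force by Lemma~\ref{lem:preserve}(2). Either choice preserves independence, because these filters have not changed since $B$ was removed.

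At the end, extend each $\mathcal F_i$ to an ultrafilter $\mathcal U_i$ and apply Lemma~\ref{lem:star}.
\end{proof}

We fix such ultrafilters from now on. Since $V(\{i\})\equiv U(\{i\})$, the proposition and Lemma~\ref{lem:star} give
\begin{equation}\label{eq:inclusion}
U(Z)\les U(Z')\iff Z\subseteq Z'.
\end{equation}

\section{Coding with parameters}\label{sec:coding}
Identify the index set of the ultrafilters, computably, with the set $\Lambda$ of finite or cofinite subsets of $\NN$. For $T\subseteq\NN$ and $n\in\NN$, put
\[P(T)=U\big(\{s\in\Lambda\mid s\cap T\neq\emptyset\}\big),\qquad \pi_n=P(\{n\}),\qquad \xi_n=U\big(\{\NN\setminus\{n\}\}\big).\]
By Lemma~\ref{lem:star}, $P(T)$ is a least upper bound of $\{\pi_n\mid n\in T\}$ for $\les$. Each $\pi_n$ is tame by Lemma~\ref{lem:tame}. Moreover,
\begin{equation}\label{eq:isolate}
\xi_n\nles\pi_n\qquad\text{and}\qquad\bigoplus_{m\neq n}\xi_m\leq\pi_n ,
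\end{equation}
the first by \eqref{eq:inclusion} and the second by renaming queries. In particular, the degrees $\pi_n$ are distinct.

\subsection{Graphs}
We first single out the degrees $\pi_n$ by a formula with parameters.

\begin{definition}
A \emph{code} is a triple $\ca=(k,b,g)$ of degrees. Its \emph{graph} has as vertices the tame degrees $p\geq k$ for which there is $x$ with
\[x\leq b,\qquad x\nles p,\qquad x\wedge p\leq k .\]
Distinct vertices $p$ and $p'$ are adjacent if $g\nles p\vee p'$.
\end{definition}

\begin{proposition}\label{prop:graphs}
For every simple graph $E$ on $\NN$, there is a code such that $n\mapsto\pi_n$ is an isomorphism from $E$ onto its graph.
\end{proposition}
\begin{proof}
Let
\[k=\bigoplus_n(\xi_n\wedge\pi_n),\qquad b=\bigoplus_n\xi_n,\qquad g=U\big(\{\NN\setminus\{n,m\}\mid\{n,m\}\in E\}\big).\]
By Lemma~\ref{lem:meets}(2) and \eqref{eq:isolate}, we have $k\leq\pi_n$ for all $n$. So $\pi_n$ is a vertex, with witness $\xi_n$.

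Conversely, let $p$ be a vertex with witness $x$. Since $x\leq b$, Lemma~\ref{lem:meets}(1) gives $x\equiv\bigoplus_n(x\wedge\xi_n)$. By Lemma~\ref{lem:star}, there is $n$ such that $x'=x\wedge\xi_n$ satisfies $x'\nles p$. Now
\[x'\wedge\pi_n\leq k\leq p,\]
so $\pi_n\leq p$ by tameness of $p$. It follows that $x'\nles\pi_n$. As also
\[x'\wedge p\leq k\leq\pi_n,\]
tameness of $\pi_n$ gives $p\leq\pi_n$. Hence $p=\pi_n$.

Finally, let $n\neq m$. By \eqref{eq:inclusion}, $g\nles\pi_n\vee\pi_m$ holds exactly when the complement of some edge is disjoint from $\{n,m\}$, that is, when $\{n,m\}\in E$.
\end{proof}

\subsection{Sets of reals}
One more parameter is enough to make continuum many independent choices.

\begin{proposition}\label{prop:sets}
Let $\mathcal T$ be a family of infinite subsets of $\NN$ with finite pairwise intersections, and let $\mathcal S\subseteq\mathcal T$. Then there is a degree $c$ such that, for every $T\in\mathcal T$,
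\[c\les P(T)\iff T\in\mathcal S .\]
\end{proposition}
\begin{proof}
For $T\in\mathcal T$, let $Z_T=\{s\in\Lambda\mid s\cap T=\emptyset\}$. This set is nonempty, and $P(T)=U(\Lambda\setminus Z_T)$. Define an oracle $c$, with no fibre at any query other than $0$, by
\[c_0=\bigcup_{T\in\mathcal T\setminus\mathcal S}V(Z_T)_0 .\]
If $T\notin\mathcal S$, then $V(Z_T)\leq c$, so $c\nles P(T)$ by Proposition~\ref{prop:independent}.

Let now $S\in\mathcal S$, and consider the following strategy using $P(S)$. Query the ultrafilter $\mathcal U_{\NN}$, obtaining a number $m$. Let $n$ be the least element of $S$ with $n\geq m$. Query $\mathcal U_{\{n\}}$, obtaining $b$, and return $\langle\{n\},b\rangle$.

We check that this forces the member of $c_0$ given by $T\notin\mathcal S$ and sets $B_s\in\mathcal U_s$ for $s\in Z_T$. For the first query, choose the set of numbers exceeding every element of the finite set $S\cap T$. It belongs to $\mathcal U_\NN$, which is nonprincipal. Every possible answer leads to some $n\notin T$, so that $\{n\}\in Z_T$, and for the second query we choose $B_{\{n\}}$. The strategy does not depend on $T$ or on the sets $B_s$, so $c\les P(S)$.
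\end{proof}

\section{Third-order arithmetic}\label{sec:main}
To eliminate the parameters, we must control all the codes satisfying some first-order condition, including those which have nothing to do with ultrafilters.

\subsection{Good codes}
By the usual coding of structures in graphs \cite[Sec.~5.5]{Hod}, there are a simple graph $E$ on $\NN$ and parameter-free formulas which define a copy of $(\NN,0,1,+,\times,\leq)$ on a set of its vertices. Fix $E$ and these formulas. For a code $\ca$, let $M_\ca$ be the structure, if any, that the same formulas define in the graph of $\ca$. Every degree $y$ determines a subset
\[[y]_\ca=\{p\in M_\ca\mid y\nles p\}.\]
Let $\mathrm{PA}^-$ be the finitely axiomatized theory of nonnegative parts of discretely ordered rings.

\begin{definition}\label{def:good}
A code $\ca$ is \emph{good} if:
\begin{enumerate}[label=\roman*.]
\item $M_\ca$ is a model of $\mathrm{PA}^-$, and every set $[y]_\ca$ which contains its zero and is closed under successor is all of $M_\ca$;
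\item for every $p\in M_\ca$, there is $x$ with $[x]_\ca=\{p\}$;
\item for every $p\in M_\ca$ and every $z\les p$, there is a tame $r$ with $z\leq r\les p$.
\end{enumerate}
\end{definition}

Goodness is a definable property of codes.

\begin{lemma}\label{lem:good}
The code $\ca_0$ obtained from $E$ by Proposition~\ref{prop:graphs} is good. For every good code $\ca$, the model $M_\ca$ is standard, and each of its subsets has the form $[y]_\ca$.
\end{lemma}
\begin{proof}
For $\ca_0$, condition (i) holds because the model is standard, and (ii) holds by \eqref{eq:isolate}. For (iii), if $z\leq\pi_n\vee X$ with $X$ total, take $r=\pi_n\vee X$ and use Lemma~\ref{lem:tame}.

Let $\ca$ be good and let $S\subseteq M_\ca$ be countable. For each $p\in S$, choose $x_p$ as in (ii), and let $y$ be the sum of these oracles. Then $[y]_\ca=S$ by Lemma~\ref{lem:star}. Applying this to the standard part of $M_\ca$, we see from (i) that $M_\ca$ is standard. In particular, all its subsets are countable.
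\end{proof}

\subsection{Comparing good codes}
Proposition~\ref{prop:sets} supplies sets of reals only over $\ca_0$. To transport them to other good codes, we need definable isomorphisms. For degrees $l$ and $p$, put
\[I_l(p)=\{z\in\D\mid \text{there is }x\nles p\text{ with }x\wedge z\leq l\}.\]

\begin{proposition}\label{prop:link}
Let $\ca$ and $\cb$ be good codes, and list $M_\ca$ and $M_\cb$ in their arithmetical order as $(p_n)$ and $(q_n)$. Then there are degrees $l,l',h$ such that, for all $n$ and $m$,
\begin{equation}\label{eq:link}
n\leq m\iff\forall z\in I_l(p_n)\ \exists z'\in I_{l'}(q_m)\ \ z\leq h\vee z' .
\end{equation}
\end{proposition}
\begin{proof}
Choose oracles $x_n$ and $y_n$ with $[x_n]_\ca=\{p_n\}$ and $[y_n]_\cb=\{q_n\}$. By Lemma~\ref{lem:star},
\[\bigoplus_{m\neq n}x_m\les p_n\qquad\text{and}\qquad\bigoplus_{m\neq n}y_m\les q_n .\]
Let $h$ be the sum of all the $p_n$ and $q_n$. Since $x_n\nles p_n$ and $y_n\nles q_n$, Lemma~\ref{lem:escape} applies to $h$.

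We alternately choose total functions $X_i$ and tame degrees $r_i\les h$. Suppose that $r_0,\dots,r_{i-1}$ have been chosen, and let $G_i$ be their join, with $G_0=0$. Lemma~\ref{lem:escape} provides $X_i$ with
\begin{equation}\label{eq:chain}
G_i\leq h\vee X_i\qquad\text{and}\qquad X_i\nleq h\vee G_i .
\end{equation}
Condition (iii) of Definition~\ref{def:good} then provides a tame $r_i$ such that
\begin{align*}
X_i\vee\bigoplus_{m\neq n}x_m&\leq r_i\les p_n&&\text{if }i=2n,\\
X_i\vee\bigoplus_{m\neq n}y_m&\leq r_i\les q_n&&\text{if }i=2n+1.
\end{align*}
Finally, put
\[l=\bigoplus_n(x_n\wedge X_{2n}),\qquad l'=\bigoplus_n(y_n\wedge X_{2n+1}).\]

We have $X_{2n}\in I_l(p_n)$, with witness $x_n$. By Lemma~\ref{lem:meets}(2), we also have $l\leq r_{2n}$. If $z\in I_l(p_n)$ has witness $x$, then $x\wedge z\leq r_{2n}$ and $x\nles r_{2n}$, so $z\leq r_{2n}$ by tameness. In the same way, $I_{l'}(q_m)$ contains $X_{2m+1}$ and is bounded above by $r_{2m+1}$.

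Suppose that $n\leq m$. By \eqref{eq:chain}, every $z\in I_l(p_n)$ satisfies $z\leq r_{2n}\leq h\vee X_{2m+1}$, so the right-hand side of \eqref{eq:link} holds. Suppose instead that $n>m$. Then $2m+1<2n$, so \eqref{eq:chain} gives $X_{2n}\nleq h\vee r_{2m+1}$, and the right-hand side fails for $z=X_{2n}$.
\end{proof}

Call a triple $(l,l',h)$ a \emph{link} from $\ca$ to $\cb$ if the following rule defines an order isomorphism $M_\ca\to M_\cb$: send $p$ to the least $q$ for which the right-hand side of \eqref{eq:link} holds. Being a link is a definable condition. By the proposition, any two good codes admit a link, and every link defines the unique isomorphism between their models.

\subsection{The interpretation}
We can now assemble the pieces.

\begin{theorem}\label{thm:main}
The first-order theory of the lattice of subtoposes of the effective topos is computably isomorphic to true third-order arithmetic.
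\end{theorem}
\begin{proof}
The lattice in question is opposite to $\Lat(\A)$, in which $\D$ is definable. A nucleus is a function $\mathcal P\NN\to\mathcal P\NN$, and so is coded by a set of reals. Both the definition of a nucleus and the relation $\vdash$ are expressible in third-order arithmetic. Hence the theory of the lattice reduces to true third-order arithmetic.

For the converse, fix a good code $\ca$. We interpret numbers as elements of $M_\ca$, and sets of numbers as degrees $y$, standing for $[y]_\ca$. By Lemma~\ref{lem:good}, this gives the standard model of second-order arithmetic.

For $R\subseteq\NN$, let $T_R$ be the set of codes of finite initial segments of the characteristic function of $R$. The sets $T_R$ are infinite and have finite pairwise intersections. A \emph{name} is a tuple $(\cb,l,l',h,c)$, where $\cb$ is a good code, $(l,l',h)$ is a link from $\ca$ to $\cb$, and $c$ is any degree. Listing $M_\cb$ in order as $(q_n)$, we say that $R$ \emph{belongs to} this name if
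\begin{equation}\label{eq:member}
\forall w\,\Big(\big(\forall n\in T_R\ \ q_n\les w\big)\Longrightarrow c\les w\Big).
\end{equation}
The class of names is definable from $\ca$. Condition \eqref{eq:member} is a first-order condition on $\ca$, the name, and a degree standing for $R$. Indeed, $n\in T_R$ is arithmetical in $R$, and the link defines the map from $n\in M_\ca$ to $q_n$.

Every name thus determines a subset of $\mathcal P\NN$. To see that every $\mathcal R\subseteq\mathcal P\NN$ has a name, take $\cb=\ca_0$ and choose a link by Proposition~\ref{prop:link}. Then $q_n=\pi_{\nu(n)}$ for an injection $\nu:\NN\to\NN$, and \eqref{eq:member} says that $c\les P(\nu[T_R])$. Proposition~\ref{prop:sets} gives the required $c$ when applied to
\[\mathcal T=\{\nu[T_R]\mid R\subseteq\NN\},\qquad \mathcal S=\{\nu[T_R]\mid R\in\mathcal R\}.\]

With equality in the two higher sorts read extensionally, we have interpreted the full structure $(\NN,\mathcal P\NN,\mathcal{PP}\NN;+,\times,\in)$ in $\D$, by the same formulas for every good code $\ca$. A third-order sentence is therefore true if and only if $\D$ satisfies the sentence asserting that its translation holds for some good code.

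Both reductions can be made injective by padding, so Myhill's isomorphism theorem completes the proof.
\end{proof}

The proof takes place in ZFC, and the continuum hypothesis is a sentence of third-order arithmetic. We obtain the following.

\begin{corollary}
There is a sentence $\phi$ in the language of partial orders such that, provably in ZFC, the lattice of subtoposes of $\Eff$ satisfies $\phi$ if and only if the continuum hypothesis holds.
\end{corollary}

\begin{question}
Are the Turing degrees definable in $\D$? Does $\D$ have a nontrivial automorphism?
\end{question}

\section{Subtoposes for modified realizability}\label{sec:mod}
The coding also applies to toposes which contain $\Eff$.

\begin{proposition}\label{prop:super}
If $\Eff$ is a subtopos of a topos $\mathsf E$, then the first-order theory of the lattice of subtoposes of $\mathsf E$ is undecidable.
\end{proposition}
\begin{proof}
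The subtoposes of $\Eff$ form an interval in this lattice. Using one more parameter for that interval, Proposition~\ref{prop:graphs} gives formulas with parameters which define the standard model of arithmetic. Consider the arithmetical sentences which hold in every model of $\mathrm{PA}^-$ defined by these formulas from any parameters. They form a consistent extension of $\mathrm{PA}^-$, which reduces to the theory of the lattice. Every consistent extension of $\mathrm{PA}^-$ is undecidable.
\end{proof}

Let $\A^{\to}$ be the Sierpi\'nski construction on $\A$, and let $\A^m$ be its modification, as in \cite{vdBB} and \cite[Sec.~8]{Tar}. They induce, respectively, the topos $\Eff_{\cdot\to\cdot}$ and the modified realizability topos $\Mod$. We use two known facts \cite{vO,Joh}: $\Mod$ is the closed complement of an open copy of $\Eff$ in $\Eff_{\cdot\to\cdot}$, and $\Mod$ has another copy of $\Eff$ as a subtopos.

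\begin{corollary}
The theory of the lattice of subtoposes of $\Mod$ is undecidable. With a constant for its subtopos $\Eff$, it is computably isomorphic to true third-order arithmetic. The latter conclusion holds for $\Eff_{\cdot\to\cdot}$ without any constant.
\end{corollary}
\begin{proof}
The elements of $\A^{\to}$ and $\A^m$ are pairs of subsets of $\NN$, so their nuclei are again third-order objects. This gives the upper bounds. The assertions about $\Mod$ now follow from Proposition~\ref{prop:super} and Theorem~\ref{thm:main}.

By distributivity, the complementary subtoposes above give
\[\Lat(\A^{\to})\cong\Lat(\A)\times\Lat(\A^m).\]
Both $\Eff$ and $\Mod$ are two-valued, so all their nondegenerate subtoposes are dense and contain the $\neg\neg$-sheaves. Hence, in each factor, the top element is not a join of two smaller elements, and only the top and bottom are complemented. The product therefore has exactly two nontrivial complemented elements, and the intervals above them are copies of the two factors. If these are elementarily equivalent, either interval has the theory of $\Lat(\A)$. If not, a fixed sentence distinguishes the copy of $\Lat(\A)$. In both cases, the theory of $\Lat(\A)$ reduces to that of $\Lat(\A^{\to})$.
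\end{proof}

\begin{question}
Can the constant be eliminated for $\Mod$ as well? In particular, is $\Eff$ definable in the lattice of subtoposes of $\Mod$?
\end{question}

\end{document}
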